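\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
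\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator*{\osc}{osc}

\title[A Choi--Wang Inequality for Singular Hypersurfaces]{A Choi--Wang
Inequality for Singular Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Poincar\'e inequality with constant $K/2$ for every stationary
varifold of codimension one in a closed manifold with $\Ric\geq K>0$. This
extends the eigenvalue estimate of Choi and Wang to hypersurfaces with
arbitrary singularities, with no loss in the constant. The same holds for
singular self-shrinkers. As the main application, bounded harmonic functions
on area-minimizing hypersurfaces are H\"older continuous with exponent
greater than $1/2$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the first eigenvalue of a hypersurface is a quantitative
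form of connectedness. Frankel \cite{Fra66} showed that two closed minimal
hypersurfaces in a closed manifold of positive Ricci curvature must meet.
Choi and Wang \cite{CW83} turned this into an estimate: if $\Ric\geq K>0$,
then a smooth closed embedded minimal hypersurface has $\lambda_1\geq K/2$.
The bound involves neither the area nor the curvature of the hypersurface,
which is what makes it useful in the compactness theorem of Choi and Schoen
\cite{CS85}. Yau \cite[Problem 100]{Yau82} conjectured that $\lambda_1=n$ in
the round sphere $S^{n+1}$.

Many minimal hypersurfaces are not smooth. Min-max hypersurfaces in ambient
dimension at least eight may have singular points, and so may the links of
area-minimizing cones. Soap films have junctions in codimension one. The
proof of Choi and Wang does not apply to any of these. It extends an
eigenfunction harmonically to one side of the hypersurface and applies
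Reilly's formula \cite{Rei77} there. This requires two sides, second
derivatives of the extension up to the boundary, and a second fundamental
form which can be integrated against its gradient.

We show that the estimate needs only the vanishing of the first variation. No
assumption is made on the singular set, and the hypersurface need not be
rectifiable, orientable or separating.

Throughout, $(N,g)$ is a closed connected Riemannian manifold of dimension
$n+1\geq2$ with
\[
  \Ric\geq Kg,\qquad K>0.
\]
We identify a tangent hyperplane with the orthogonal projection
$\Pi=I-\nu\otimes\nu$ onto it. An $n$-varifold $V$ is a nonzero Radon measure
on the bundle of tangent hyperplanes, and its weight $\|V\|$ is the
push-forward of $V$ to $N$. It is \emph{stationary} if
\begin{equation}\label{eq-stationary}
  \int \tr(\Pi\,\nabla X)\,dV=0
\end{equation}
for every smooth vector field $X$. For a finite measure $\mu$ we write
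\[
  \Var_\mu f:=\inf_{c\in\RR}\int (f-c)^2\,d\mu .
\]

\begin{theorem}[Poincar\'e inequality]\label{thm-main}
Let $V$ be a stationary $n$-varifold in $N$. Then for all $f\in C^1(N)$,
\[
  \frac K2\,\Var_{\|V\|} f\leq\int|\Pi\nabla f|^2\,dV .
\]
\end{theorem}

For an immersed hypersurface it matters that $f$ is defined on $N$, so that
it takes one value where two sheets cross; see Example~\ref{ex-cover}. For an
embedded hypersurface with a small singular set the distinction disappears,
and we obtain the intrinsic bound $\lambda_1\geq K/2$ on the regular part
(Corollary~\ref{cor-singular}). This covers the min-max hypersurfaces of
Pitts and Schoen--Simon \cite{Pit81,SS81} in all dimensions.

The method also works for the Gaussian weight. We call an $n$-varifold $V$ in
$\RR^{n+1}$ a \emph{shrinker} if $\|V\|(B_R)$ grows at most polynomially in
$R$ and
\begin{equation}\label{eq-shrinker}
  \int\bigl(\tr(\Pi\,\nabla X)-\ip{x,X}\bigr)e^{-|x|^2/2}\,dV=0
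\end{equation}
for every compactly supported smooth vector field $X$. The time $-1/2$ slice
of a tangent flow of a mean curvature flow of closed hypersurfaces is a
shrinker, whatever its singularities and multiplicity \cite{Ilm95}.

\begin{theorem}[Gaussian Poincar\'e inequality]\label{thm-gauss}
Let $V$ be a shrinker and let $\mu=e^{-|x|^2/2}\|V\|$. Then for all
$f\in C^1_c(\RR^{n+1})$,
\[
  \frac12\Var_\mu f\leq\int|\Pi\nabla f|^2e^{-|x|^2/2}\,dV .
\]
\end{theorem}

Our main application concerns area-minimizing hypersurfaces. Bombieri and
Giusti \cite{BG72} proved a Harnack inequality on them, which gives H\"older
continuity of harmonic functions with a small exponent depending on the
dimension. Applying Theorem~\ref{thm-main} to the links of minimizing cones
gives an explicit exponent, which does not degenerate as the dimension grows.
Let $\alpha_n$ be the positive root of $\alpha(\alpha+n-2)=(n-1)/2$, that is,
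\begin{equation}\label{eq-alpha}
  \alpha_n=\frac{\sqrt{(n-1)^2+1}-(n-2)}{2}>\frac12 .
\end{equation}

\begin{theorem}[H\"older bound]\label{thm-holder}
Let $n\geq3$ and $0<\alpha<\alpha_n$. Let $M$ be an area-minimizing boundary
in $B_R\subset\RR^{n+1}$ with $0\in M$, and let $u$ be a bounded harmonic
function on $\reg M$. Then for $0<r\leq R$,
\[
  \osc_{\reg M\cap B_r}u\leq C(n,\alpha)\Bigl(\frac rR\Bigr)^{\alpha}
  \osc_{\reg M\cap B_R}u .
\]
\end{theorem}

To prove Theorem~\ref{thm-main} we regard the Laplacian of $V$ as the
degenerate operator $\Delta-\nabla^2_{\nu\nu}$ on $N$. It differs from the
Laplacian of $N$ by a coefficient $\nu\otimes\nu$ whose Hilbert--Schmidt norm
is exactly one. This is the borderline case of the Cordes condition, and it
is where we use codimension one. An eigenfunction then satisfies
$|\Delta F+\lambda F|\leq|\nabla^2F|$, and Bochner's formula on $N$ gives
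$\lambda\geq K/2$. To make this rigorous we smooth $V$ at a scale $\delta$.
Smoothing creates a drift of size $\delta$, which the borderline condition
cannot absorb, so we also add a small multiple of the volume of $N$. By the
monotonicity formula, the ellipticity gained in this way is much larger than
the square of the drift.

\begin{remark}
We do not prove Yau's conjecture, and for smooth embedded hypersurfaces
Theorem~\ref{thm-main} does not improve the constant of Choi and Wang. The
equator shows that $K/2$ cannot be replaced by anything larger than $K$. We
do not know whether Theorem~\ref{thm-main} holds in $S^{n+1}$ with the
constant $n$. If it did in all dimensions, the proof of
Theorem~\ref{thm-holder} would give every exponent $\alpha<1$.
\end{remark}

\subsection*{Examples and applications}
The examples in Section~\ref{sec-examples} explain the hypotheses of
Theorems~\ref{thm-main} and~\ref{thm-holder}. In Section~\ref{sec-apps} we
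deduce a Liouville theorem (Corollary~\ref{cor-liouville}), a quantitative
Frankel theorem for varifolds (Corollary~\ref{cor-frankel}), and a Choi--Wang
inequality for solutions of the Allen--Cahn equation
(Corollary~\ref{cor-ac}).

\subsection*{Related work}
For smooth embedded hypersurfaces of the sphere, the bound $n/2$ has been
improved by terms depending on the second fundamental form, by
Duncan--Sire--Spruck \cite{DSS24}, Yu \cite{Yu26} and Zhao \cite{Zha26}. Chen
\cite{Che26} recently proved Yau's conjecture when the scalar curvature is
constant. These arguments use Reilly's formula together with a smooth collar
of the hypersurface. Theorem~\ref{thm-gauss} is due to Ding and Xin
\cite{DX13} for smooth closed embedded shrinkers, and to Brendle and Tsiamis
\cite{BT24} for smooth properly embedded ones.

For singular hypersurfaces, Ilmanen \cite{Ilm96} proved a strong maximum
principle which gives connectedness in qualitative form, and Zhu
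\cite{Zhu18} extended Simons' estimate for the first eigenvalue of the Jacobi
operator. We are not aware of an earlier extension of the Choi--Wang
estimate. The comparison of a nondivergence operator with the Laplacian in
$L^2$ goes back to Cordes \cite{Cor56} and Talenti \cite{Tal65}. The
smoothing used for Theorem~\ref{thm-gauss} is the evolution of a Stein kernel
under the Ornstein--Uhlenbeck semigroup, as in \cite{LNP15}.

Norms of tensors are Hilbert--Schmidt norms. Integrals over $N$ or
$\RR^{n+1}$ with no measure indicated are taken with respect to volume. The
letter $C$ denotes a positive constant which may change between occurrences;
its dependence is stated in each section.

\section{Tensors with a Cordes Condition}\label{sec-cordes}

In this section we prove the smooth statement behind
Theorem~\ref{thm-main}. The function $\rho$ plays the role of the weight of a
varifold, $\sigma$ that of $\rho\,\nu\otimes\nu$, and $T$ that of $\rho\,\Pi$.
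The divergence of $T$ measures the failure of stationarity.

\begin{proposition}\label{prop-cordes}
Let $\rho$ be a smooth function and $\sigma$ a smooth symmetric two-tensor on
$N$ with $|\sigma|<\rho$. Set
\[
  T:=\rho g-\sigma,\qquad
  \beta:=\max_N\frac{|\dv T|^2}{\rho\,(\rho-|\sigma|)} .
\]
Then for all $f\in C^1(N)$,
\[
  \frac{K-\beta}{2}\,\Var_{\rho\,d\mathrm{vol}}f\leq\int T(\nabla f,\nabla f).
\]
\end{proposition}

\begin{proof}
The tensor $T$ is positive definite, since the operator norm of $\sigma$ is
at most $|\sigma|$. The best constant in the inequality is therefore the
first nonzero eigenvalue $\lambda$ of the elliptic problem
\[
  \dv(T\nabla F)=-\lambda\rho F .
\]
Let $F$ be an eigenfunction. It is smooth and not constant. Expanding the
divergence and dividing by $\rho$ gives
\[
  \Delta F+\lambda F
  =\frac{\ip{\sigma,\nabla^2F}-\ip{\dv T,\nabla F}}{\rho}.
\]
Put $\theta=|\sigma|/\rho\in[0,1)$. By convexity,
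$(\theta a+b)^2\leq\theta a^2+b^2/(1-\theta)$ for all real $a,b$. Taking
$a=|\nabla^2F|$ and $b=|\dv T|\,|\nabla F|/\rho$, we get
\begin{equation}\label{eq-pointwise}
  (\Delta F+\lambda F)^2\leq|\nabla^2F|^2+\beta|\nabla F|^2 .
\end{equation}

We integrate this against the volume of $N$, with no factor of $\rho$. By
Bochner's formula,
\begin{align*}
  \int(\Delta F+\lambda F)^2
  &=\int\Bigl(|\nabla^2F|^2+\Ric(\nabla F,\nabla F)-2\lambda|\nabla F|^2
    +\lambda^2F^2\Bigr)\\
  &\geq\int|\nabla^2F|^2+(K-2\lambda)\int|\nabla F|^2 .
\end{align*}
The Hessian terms cancel when this is compared with \eqref{eq-pointwise}.
Since $F$ is not constant, we conclude that $K-2\lambda\leq\beta$.
\end{proof}

\section{Poincar\'e Inequality}\label{sec-poincare}

We now prove Theorems~\ref{thm-main} and~\ref{thm-gauss}. In both cases we
approximate the varifold by smooth tensors satisfying a strict Cordes
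condition.

\subsection*{Smoothing a varifold}
Let $V$ be a stationary $n$-varifold in $N$. Constants here may depend on
$N$, on $\|V\|(N)$ and on the function $\chi$ chosen below, but not on
$\delta$. The monotonicity formula for general varifolds
\cite[\S5]{All72}, \cite[\S40]{Sim83}, applied after embedding $N$
isometrically in a Euclidean space, gives
\begin{equation}\label{eq-mono}
  \|V\|(B_r(x))\leq Cr^n\qquad\text{for all }x\in N,\ r>0 .
\end{equation}

Fix a smooth function $\chi\geq0$ on $\RR$ which vanishes on $[1,\infty)$ and
satisfies $\int_{\RR^{n+1}}\chi(|z|^2)\,dz=1$. For $0<\delta<\inj(N)/2$ let
\[
  k(x,y):=\delta^{-n-1}\chi\bigl(d(x,y)^2/\delta^2\bigr).
\]
For $d(x,y)<\inj(N)$, let $P=P_{y\to x}:T_yN\to T_xN$ be parallel transport
along the minimizing geodesic. Writing points of the bundle of hyperplanes as
$(y,\Pi)$ with $\Pi=I-\nu\otimes\nu$, we define
\begin{align*}
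  \rho_\delta(x)&:=\int k(x,y)\,dV(y,\Pi),\\
  \sigma_\delta(x)&:=\int k(x,y)\,P\nu\otimes P\nu\,dV(y,\Pi),\\
  T_\delta(x)&:=\rho_\delta g-\sigma_\delta
     =\int k(x,y)\,P\,\Pi P^{-1}\,dV(y,\Pi).
\end{align*}
These do not depend on the sign of $\nu$, and they are smooth in $x$.

\begin{lemma}\label{lem-smoothing}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $|\sigma_\delta|\leq\rho_\delta\leq C\delta^{-1}$.
\item $|\dv T_\delta|\leq C\delta\rho_\delta$.
\item For $\varphi\in C^0(N)$ and $f\in C^1(N)$, as $\delta\to0$,
\[
  \int\varphi\rho_\delta\to\int\varphi\,d\|V\|,\qquad
  \int T_\delta(\nabla f,\nabla f)\to\int|\Pi\nabla f|^2\,dV .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) holds because $|P\nu\otimes P\nu|=1$. The second
follows from $k\leq C\delta^{-n-1}$ and \eqref{eq-mono}.

For (ii) we use two facts about parallel transport. First, the gradients of
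$d(x,y)^2$ in its two variables are opposite along the geodesic, so
\begin{equation}\label{eq-opposite}
  \nabla_xk=-P\,\nabla_yk .
\end{equation}
Second, suppose a tensor of unit norm at a point $p$ is extended by parallel
transport along the geodesics from $p$. The extension is smooth and its
covariant derivative vanishes at $p$. By compactness of $N$, this derivative
has norm at most $C\delta$ on $B_\delta(p)$.

Fix $x$ and a unit vector $e\in T_xN$, and let $E(y):=P_{x\to y}e$. We
differentiate the formula for $T_\delta$ under the integral sign. By the
second fact, the term in which the derivative falls on $P\,\Pi P^{-1}$ is at
most $C\delta\rho_\delta(x)$. By \eqref{eq-opposite}, the other term is
\[
  \int\ip{P\,\Pi P^{-1}\nabla_xk,e}\,dV=-\int\ip{\Pi\nabla_yk,E}\,dV .
\]
Applying \eqref{eq-stationary} to the vector field $X(y)=k(x,y)E(y)$ gives
\[
  -\int\ip{\Pi\nabla_yk,E}\,dV=\int k\,\tr(\Pi\,\nabla E)\,dV .
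\]
By the second fact again, the right side has absolute value at most
$C\delta\rho_\delta(x)$. This proves (ii).

For (iii), note that $\int k(x,y)\,dx\to1$ uniformly in $y$. By uniform
continuity of $\varphi$ and $\nabla f$,
\[
  \int k(x,y)\varphi(x)\,dx\to\varphi(y),\qquad
  \int k(x,y)\,|\Pi P^{-1}\nabla f(x)|^2\,dx\to|\Pi\nabla f(y)|^2
\]
uniformly in $(y,\Pi)$. Integrating against $V$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We apply Proposition~\ref{prop-cordes} with
\[
  \rho=\rho_\delta+\sqrt\delta,\qquad\sigma=\sigma_\delta,\qquad
  T=T_\delta+\sqrt\delta\,g .
\]
Then $\dv T=\dv T_\delta$, and $\rho-|\sigma|\geq\sqrt\delta$ by
Lemma~\ref{lem-smoothing}(i). Parts (i) and (ii) of the lemma give
\[
  \frac{|\dv T|^2}{\rho\,(\rho-|\sigma|)}
  \leq\frac{C\delta^2\rho_\delta^2}{\rho\sqrt\delta}
  \leq C\delta^{3/2}\rho_\delta\leq C\sqrt\delta .
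\]
Hence, for $f\in C^1(N)$,
\[
  \frac{K-C\sqrt\delta}{2}\,\Var_{\rho\,d\mathrm{vol}}f
  \leq\int T_\delta(\nabla f,\nabla f)+\sqrt\delta\int|\nabla f|^2 .
\]
The variance equals $\int f^2\rho-(\int f\rho)^2/\int\rho$. By
Lemma~\ref{lem-smoothing}(iii), both sides converge as $\delta\to0$ to those
of the desired inequality.
\end{proof}

\subsection*{Hypersurfaces with a small singular set}

\begin{definition}\label{def-singular}
Let $n\geq2$. A \emph{singular minimal hypersurface} in $N$ is a nonempty
smooth embedded hypersurface $\Sigma$ of finite area, whose associated
varifold is stationary in $N$, and such that
$\HH^{n-2}(\overline\Sigma\setminus\Sigma)=0$.
\end{definition}

We write $W^{1,2}(\Sigma)$ for the space of all $f\in W^{1,2}_{\rm loc}(\Sigma)$
with $f,\nabla^\Sigma f\in L^2(\Sigma)$. No condition is imposed near the
singular set, and $\Sigma$ is not assumed to be connected.

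\begin{corollary}\label{cor-singular}
If $\Sigma$ is a singular minimal hypersurface in $N$, then for all
$f\in W^{1,2}(\Sigma)$,
\[
  \frac K2\,\inf_{c\in\RR}\int_\Sigma(f-c)^2\leq\int_\Sigma|\nabla^\Sigma f|^2 .
\]
\end{corollary}

\begin{proof}
Since $\Sigma$ is embedded, every $f\in C^\infty_c(\Sigma)$ extends to a
smooth function on $N$, and Theorem~\ref{thm-main} applies. It remains to
check that such functions are dense in $W^{1,2}(\Sigma)$. Bounded functions
are dense by truncation. If $f$ is bounded and $\eta_j$ are the cutoffs of
Lemma~\ref{lem-cutoff}, then $\eta_jf\to f$ in $W^{1,2}(\Sigma)$. Each
$\eta_jf$ has compact support in $\Sigma$, so it can be mollified.
\end{proof}

\subsection*{The Gaussian case}
Here there is a smoothing which creates no error in the drift. The only new
difficulty is that the ambient space is not compact.

\begin{proof}[Proof of Theorem~\ref{thm-gauss}]
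Let $\hat\mu=e^{-|x|^2/2}V$, a finite measure on the bundle of hyperplanes.
By polynomial growth, \eqref{eq-shrinker} holds for all smooth $X$ with $X$
and $\nabla X$ bounded. Fix $b\in(0,1)$ and put $a=\sqrt{1-b^2}$. Let $\gamma$
be the standard Gaussian density on $\RR^{n+1}$, let
$k(z)=b^{-n-1}\gamma(z/b)$, and define
\begin{align*}
  \rho(y)&:=\int k(y-ax)\,d\hat\mu+b\gamma(y),\\
  \sigma(y)&:=a^2\int k(y-ax)\,\nu\otimes\nu\,d\hat\mu,\\
  T(y)&:=\rho I-\sigma=\int k(y-ax)\,(a^2\Pi+b^2I)\,d\hat\mu+b\gamma(y)I .
\end{align*}
These are smooth, and
\begin{equation}\label{eq-gauss-bounds}
  \rho\geq b\gamma,\qquad|\sigma|\leq a^2\rho,\qquad
  b^2\rho I\leq T\leq\rho I .
\end{equation}
Applying \eqref{eq-shrinker} to $X(x)=k(y-ax)e$ for each fixed vector $e$
gives
\[
  a\int\Pi\,(\nabla k)(y-ax)\,d\hat\mu=-\int x\,k(y-ax)\,d\hat\mu .
\]
Since $b^2\nabla k(z)=-zk(z)$ and $\nabla\gamma=-y\gamma$, it follows that
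\begin{equation}\label{eq-stein}
  \dv T=-\int\bigl(ax+(y-ax)\bigr)k(y-ax)\,d\hat\mu-b\,y\gamma=-y\rho .
\end{equation}

\emph{Step 1: there is a first eigenfunction.} Let $W$ be the space of
functions $f$ with $f,\nabla f\in L^2(\rho)$. Compactly supported smooth
functions are dense in $W$. For such functions, \eqref{eq-stein} and
\eqref{eq-gauss-bounds} give
\begin{align*}
  \int|y|^2f^2\rho&=\int\bigl(f^2\tr T+2f\,T(y,\nabla f)\bigr)\\
  &\leq(n+1)\int f^2\rho+\frac12\int|y|^2f^2\rho+2\int|\nabla f|^2\rho .
\end{align*}
Together with Rellich's theorem on balls, this shows that $W$ embeds compactly
in $L^2(\rho)$. Hence the quotient $\int T(\nabla f,\nabla f)/\int f^2\rho$
attains its minimum $\lambda$ among nonzero $f\in W$ with $\int f\rho=0$. A
minimizer $F$ is smooth, is not constant, and solves
$\dv(T\nabla F)=-\lambda\rho F$. With $\LL=\Delta-\ip{y,\nabla}$, equation
\eqref{eq-stein} turns this into
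$\LL F+\lambda F=\ip{\sigma,\nabla^2F}/\rho$. Thus
\begin{equation}\label{eq-gauss-cordes}
  |\LL F+\lambda F|\leq a^2|\nabla^2F| .
\end{equation}
Since $\rho\geq b\gamma$, we also have $F,\nabla F\in L^2(\gamma)$.

\emph{Step 2: $\lambda\geq1/2$.} Bochner's formula for $\LL$ reads
\begin{equation}\label{eq-gauss-bochner}
  \dv\bigl(\gamma\,(\nabla^2F\,\nabla F-\LL F\,\nabla F)\bigr)
  =\gamma\bigl(|\nabla^2F|^2+|\nabla F|^2-(\LL F)^2\bigr).
\end{equation}
Multiply by $\eta^2$, where $\eta$ has compact support, $0\leq\eta\leq1$ and
$|\nabla\eta|\leq1$. Integrating gives
\[
  \int\eta^2|\nabla^2F|^2\gamma\leq\int\eta^2(\LL F)^2\gamma
  +2\int\eta\,|\nabla F|\bigl(|\nabla^2F|+|\LL F|\bigr)\gamma .
\]
By \eqref{eq-gauss-cordes}, $|\LL F|\leq a^2|\nabla^2F|+\lambda|F|$. As $a<1$,
Young's inequality lets us absorb all Hessian terms into the left side. The
resulting bound does not depend on $\eta$, so $\nabla^2F$ and $\LL F$ lie in
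$L^2(\gamma)$. We may now integrate \eqref{eq-gauss-bochner} over
$\RR^{n+1}$, and also use $\int F\,\LL F\,\gamma=-\int|\nabla F|^2\gamma$.
This gives
\[
  \int(\LL F+\lambda F)^2\gamma
  =\int\bigl(|\nabla^2F|^2+(1-2\lambda)|\nabla F|^2+\lambda^2F^2\bigr)\gamma .
\]
Comparing with \eqref{eq-gauss-cordes}, we obtain $\lambda\geq1/2$.

\emph{Step 3: the limit $b\to0$.} We have shown that
$\frac12\Var_{\rho\,dy}f\leq\int T(\nabla f,\nabla f)$ for
$f\in C^1_c(\RR^{n+1})$. Substitute $y=ax+bz$ in the integrals defining
$\rho$ and $T$. By dominated convergence, as $b\to0$,
\[
  \int f^j\rho\to\int f^j\,d\mu\quad(j=0,1,2),\qquad
  \int T(\nabla f,\nabla f)\to\int|\Pi\nabla f|^2\,d\hat\mu .
\]
The theorem follows.
\end{proof}

\section{H\"older Bound}\label{sec-holder}

In this section $n\geq3$, and constants depend only on $n$ unless stated
otherwise. An \emph{area-minimizing boundary} in a ball is the support $M$ of
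the perimeter measure of a set which minimizes perimeter in that ball.
Integrals and oscillations over $M$ are taken over its regular part. We write
\[
  \Theta_M(r):=r^{-n}\HH^n(M\cap B_r).
\]
We use the following standard facts \cite{Giu84}, \cite[\S\S17, 24, 37]{Sim83}
about area-minimizing boundaries in $B_1$ which contain the origin.
\begin{enumerate}[label=(\alph*)]
\item The varifold of $M$ is stationary, and
$\HH^n(M\cap B_r(x))\leq Cr^n$ whenever $B_r(x)\subset B_1$.
\item The function $\Theta_M$ is nondecreasing on $(0,1]$. If it is constant
on $(0,1)$, then $M$ agrees in $B_1$ with an area-minimizing cone.
\item The singular set of $M$ has Hausdorff dimension at most $n-7$, and is
empty if $n\leq6$.
\item Every sequence of such boundaries has a subsequence which converges to
another one. The area measures converge in $B_1$, and the convergence is
smooth with multiplicity one near each regular point of the limit.
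\end{enumerate}

We first treat cones. This is the only step which uses the Poincar\'e
inequality.

\begin{lemma}[Decay on cones]\label{lem-cone}
Let $\CC\subset\RR^{n+1}$ be an area-minimizing cone, and let $u$ be harmonic
on $\reg\CC\cap B_1$ with $|u|\leq1$. Then there is $m\in[-1,1]$ such that
\[
  \int_{\CC\cap B_r}(u-m)^2\leq Cr^{n+2\alpha_n}\qquad\text{for }0<r\leq1 .
\]
\end{lemma}

\begin{proof}
By (a) and (c), the link $\Gamma=\reg\CC\cap S^n$ is a singular minimal
hypersurface of $S^n$, of dimension $n-1$ and area at most $C$. Since $S^n$
has $\Ric=(n-1)g$, Corollary~\ref{cor-singular} and the definition of
$\alpha_n$ give
\begin{equation}\label{eq-link}
  \int_\Gamma|\nabla^\Gamma v|^2\geq\alpha_n(\alpha_n+n-2)\int_\Gamma v^2
  \qquad\text{for }v\in W^{1,2}(\Gamma)\text{ with }\int_\Gamma v=0 .
\end{equation}

Write points of $\reg\CC$ as $e^t\omega$ with $\omega\in\Gamma$. By
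Lemma~\ref{lem-harmonic}, $u$ has locally finite energy, and
\begin{equation}\label{eq-weak}
  \int_{-\infty}^0\int_\Gamma
  \bigl(u_t\varphi_t+\ip{\nabla^\Gamma u,\nabla^\Gamma\varphi}\bigr)
  e^{(n-2)t}\,d\omega\,dt=0
\end{equation}
for bounded $\varphi$ of finite energy which vanish for $t$ outside a compact
subset of $(-\infty,0)$.

Let $m(t)$ be the average of $u$ over $\Gamma$ at time $t$. Taking
$\varphi=\varphi(t)$ in \eqref{eq-weak} gives $(e^{(n-2)t}m')'=0$. Since $m$
is bounded and $n\geq3$, it is constant. Put $w=u-m$ and
$H(t)=\int_\Gamma w^2$. Then $H\leq C$, and $H$ is locally absolutely
continuous. Taking $\varphi=\psi(t)w$ in \eqref{eq-weak} gives, in the sense
of distributions,
\[
  \frac12\bigl(H''+(n-2)H'\bigr)
  =\int_\Gamma w_t^2+\int_\Gamma|\nabla^\Gamma w|^2 .
\]
Expanding $\int_\Gamma(w_t-\alpha_nw)^2\geq0$ shows that the first term on the
right is at least $\alpha_nH'-\alpha_n^2H$. The second is at least
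$\alpha_n(\alpha_n+n-2)H$ by \eqref{eq-link}. Therefore
\[
  H''+(n-2-2\alpha_n)H'-2\alpha_n(n-2)H\geq0 .
\]
Equivalently, $G:=e^{(n-2)t}(H'-2\alpha_nH)$ is nondecreasing.

If $G(t_0)<0$, then for $t<t_0$ we would have
$H'\leq2\alpha_nH+G(t_0)e^{-(n-2)t}$. The right side tends to $-\infty$ as
$t\to-\infty$, which contradicts the boundedness of $H$. Hence $G\geq0$, so
$e^{-2\alpha_nt}H$ is nondecreasing and $H(t)\leq Ce^{2\alpha_nt}$.
Integrating against $e^{nt}\,dt$ proves the lemma.
\end{proof}

By compactness, the decay persists at any scale where $M$ is close to a cone.

\begin{lemma}\label{lem-step}
For each $\alpha\in(0,\alpha_n)$ there are $\theta,\tau\in(0,1/4)$, depending
only on $n$ and $\alpha$, with the following property. Let $M$ be an
area-minimizing boundary in $B_1$ with $0\in M$ and
$\Theta_M(1)-\Theta_M(\tau)\leq\tau$. Then every bounded harmonic function
$u$ on $\reg M$ satisfies
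\[
  \osc_{M\cap B_\theta}u\leq\theta^\alpha\osc_{M\cap B_1}u .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/4)$, to be chosen at the end, and suppose that no $\tau$
works. Then there are $\tau_j\to0$, boundaries $M_j$ with
$\Theta_{M_j}(1)-\Theta_{M_j}(\tau_j)\leq\tau_j$, and harmonic functions
$0\leq u_j\leq1$ on $\reg M_j$ with
\begin{equation}\label{eq-contra}
  \osc_{M_j\cap B_\theta}u_j>\theta^\alpha .
\end{equation}
By (d) and (b), a subsequence of $M_j$ converges in $B_1$ to an
area-minimizing cone $\CC$. By interior elliptic estimates, we may assume that
$u_j$ converges smoothly on compact subsets of $\reg\CC\cap B_1$ to a harmonic
function $u$ with $0\leq u\leq1$. Let $m$ be given by Lemma~\ref{lem-cone}.

The area measures converge, and both the singular set of $\CC$ and
$\CC\cap\partial B_{2\theta}$ have zero area. As the functions are uniformly
bounded, it follows that
\[
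  \lim_{j\to\infty}\int_{M_j\cap B_{2\theta}}(u_j-m)^2
  =\int_{\CC\cap B_{2\theta}}(u-m)^2\leq C\theta^{n+2\alpha_n}.
\]
The mean value inequality in Lemma~\ref{lem-harmonic}, applied on balls of
radius $\theta$ centered in $\reg M_j\cap B_\theta$, now gives
\[
  \limsup_{j\to\infty}\,\osc_{M_j\cap B_\theta}u_j\leq C_1\theta^{\alpha_n},
\]
where $C_1$ depends only on $n$. If $\theta$ is chosen so that
$C_1\theta^{\alpha_n}<\theta^\alpha$, this contradicts \eqref{eq-contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-holder}]
After scaling we may take $R=1$. Let $\theta,\tau$ be as in
Lemma~\ref{lem-step}. Call an integer $j\geq0$ \emph{bad} if
\[
  \Theta_M(\theta^j)-\Theta_M(\tau\theta^j)>\tau .
\]
Choose an integer $L$ with $\theta^L\leq\tau$. By (a) and (b),
\[
  \sum_{j\geq0}\bigl(\Theta_M(\theta^j)-\Theta_M(\tau\theta^j)\bigr)
  \leq\sum_{j\geq0}\bigl(\Theta_M(\theta^j)-\Theta_M(\theta^{j+L})\bigr)
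  \leq L\,\Theta_M(1)\leq CL .
\]
So there are at most $J=CL/\tau$ bad integers. If $j$ is not bad,
Lemma~\ref{lem-step} applies to $\theta^{-j}M$, and the oscillation drops by a
factor $\theta^\alpha$ from $B_{\theta^j}$ to $B_{\theta^{j+1}}$. If $j$ is
bad, the oscillation does not increase. Hence for all $j$,
\[
  \osc_{M\cap B_{\theta^j}}u\leq\theta^{\alpha(j-J)}\osc_{M\cap B_1}u .
\]
Choosing $j$ with $\theta^{j+1}<r\leq\theta^j$ proves the theorem with
$C(n,\alpha)=\theta^{-\alpha(J+1)}$.
\end{proof}

\section{Examples}\label{sec-examples}

The first three examples concern Theorem~\ref{thm-main}, and the last
concerns Theorem~\ref{thm-holder}.

\begin{example}[Covers]\label{ex-cover}
Take the $\ell$-fold cover of the Clifford torus
$S^1(1/\sqrt2)\times S^1(1/\sqrt2)\subset S^3$ along its first factor. It is a
minimal immersion, and it has an eigenfunction with eigenvalue $2/\ell^2$.
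So Theorem~\ref{thm-main} fails for functions defined only on the domain of an
immersion.
\end{example}

\begin{example}[Codimension two]
Two disjoint great circles in $S^3$ form a stationary varifold. A function
equal to $0$ near one circle and $1$ near the other has positive variance and
no energy. In terms of Proposition~\ref{prop-cordes}, the normal projection
now has norm $\sqrt2$, and the Cordes condition fails.
\end{example}

\begin{example}[Small mean curvature]
The hypersurface $\{|x_{n+2}|=t\}\subset S^{n+1}$ has mean curvature
$nt/\sqrt{1-t^2}$, which tends to zero with $t$. On it the function $x_{n+2}$
has positive variance and no energy. Thus stationarity cannot be weakened to
smallness of the mean curvature. This is why the drift in
Proposition~\ref{prop-cordes} must be measured against the ellipticity
$\rho-|\sigma|$.
\end{example}

\begin{example}[The catenoid]
For $n\geq3$ the catenoid in $\RR^{n+1}$ lies in a slab, so its height is a
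bounded nonconstant harmonic function. Hence Theorem~\ref{thm-holder} fails
for general embedded minimal hypersurfaces, even with bounded area ratios. In
the proof, the catenoid blows down to a plane of multiplicity two, and fact
(d) is lost.
\end{example}

\section{Applications}\label{sec-apps}

\subsection*{A Liouville theorem}

\begin{corollary}\label{cor-liouville}
Let $n\geq3$, and let $M$ be an area-minimizing boundary in $\RR^{n+1}$, for
example an entire minimal graph. Let $u$ be harmonic on $\reg M$ with
$|u(x)|\leq A(1+|x|)^\alpha$ for some $A>0$ and $0\leq\alpha<\alpha_n$. Then
$u$ is constant. In particular this holds for $\alpha=1/2$ in every dimension.
\end{corollary}

\begin{proof}
Translate so that $0\in M$. Apply Theorem~\ref{thm-holder} with an exponent in
$(\alpha,\alpha_n)$, fix $r$, and let $R\to\infty$.
\end{proof}

\subsection*{A quantitative Frankel theorem}
For an $n$-varifold $V$ in $N$ and an open set $U\subset N$, define the
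Dirichlet eigenvalue
\[
  \lambda(V,U):=\inf\Bigl\{\int|\Pi\nabla f|^2\,dV:\ f\in C^1_c(U),\
  \int f^2\,d\|V\|=1\Bigr\},
\]
with the convention $\inf\varnothing=\infty$. If the supports of $V_1$ and
$V_2$ were disjoint, both eigenvalues below would vanish. The corollary says
that they must meet in a set large enough to force one of the eigenvalues up
to $K/2$.

\begin{corollary}\label{cor-frankel}
Let $V_1,V_2$ be stationary $n$-varifolds in $N$. Then
\[
  \max\bigl\{\lambda(V_1,N\setminus\spt\|V_2\|),\
  \lambda(V_2,N\setminus\spt\|V_1\|)\bigr\}\geq\frac K2 .
\]
\end{corollary}

\begin{proof}
Otherwise, choose admissible functions $f_1,f_2$ with energies less than
$K/2$. Each $f_i$ vanishes near the support of the other varifold. Choose
$c_1,c_2$ with $c_1^2+c_2^2=1$ so that $f=c_1f_1+c_2f_2$ has mean zero for the
stationary varifold $V_1+V_2$. Then $f$ has variance one and energy less than
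$K/2$, contradicting Theorem~\ref{thm-main}.
\end{proof}

\subsection*{The Allen--Cahn equation}
Let $W(u)=(1-u^2)^2/4$, and let $u$ be a smooth solution of
$\varepsilon^2\Delta u=W'(u)$ on $N$. Its energy density is
\[
  e_\varepsilon:=\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon .
\]
The next inequality holds for each $\varepsilon>0$, with no error term and no
bound on the energy or index of $u$.

\begin{corollary}\label{cor-ac}
For all $f\in C^1(N)$,
\[
  \frac K2\,\inf_{c\in\RR}\int(f-c)^2e_\varepsilon
  \leq\int\bigl(e_\varepsilon|\nabla f|^2
  -\varepsilon\ip{\nabla u,\nabla f}^2\bigr).
\]
\end{corollary}

\begin{proof}
Let $\sigma=\varepsilon\,du\otimes du$. The equation for $u$ gives
$\dv(e_\varepsilon g-\sigma)=0$. Modica's estimate
$\varepsilon^2|\nabla u|^2\leq2W(u)$ \cite{Mod85} holds on closed manifolds of
nonnegative Ricci curvature \cite{FV11}, and it says exactly that
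$|\sigma|\leq e_\varepsilon$. So for $s>0$, Proposition~\ref{prop-cordes}
applies to $\rho=e_\varepsilon+s$ with $\beta=0$. Now let $s\to0$.
\end{proof}

\appendix
\section{Cutoffs Near the Singular Set}

The two lemmas below are standard. We include proofs for completeness.

\begin{lemma}\label{lem-cutoff}
Let $\Sigma$ be an $n$-dimensional hypersurface, $n\geq2$, and let $Z$ be a
compact set with $\HH^{n-2}(Z)=0$. Assume that
$\HH^n(\Sigma\cap B_r(x))\leq Cr^n$ for all $x\in Z$ and all sufficiently
small $r$, uniformly in $x$. Then there are Lipschitz functions
$0\leq\eta_j\leq1$ which vanish near $Z$, converge to $1$ pointwise off $Z$,
and satisfy $\int_\Sigma|\nabla\eta_j|^2\to0$.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in Z$, $r_i<1/j$ and
$\sum r_i^{n-2}<1/j$. Choose $0\leq\phi_i\leq1$ vanishing on $B_{r_i}(x_i)$,
equal to $1$ outside $B_{2r_i}(x_i)$, and with $|\nabla\phi_i|\leq1/r_i$. Then
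$\eta_j=\min_i\phi_i$ satisfies
$\int_\Sigma|\nabla\eta_j|^2\leq C\sum r_i^{n-2}\leq C/j$.
\end{proof}

The area hypothesis holds for a singular minimal hypersurface by
\eqref{eq-mono}, and locally for an area-minimizing boundary by fact (a).

\begin{lemma}\label{lem-harmonic}
Let $M$ be an area-minimizing boundary in $B_1\subset\RR^{n+1}$, $n\geq3$, and
let $u$ be a bounded harmonic function on $\reg M$.
\begin{enumerate}[label=(\roman*)]
\item For every $r<1$ we have $\int_{M\cap B_r}|\nabla u|^2<\infty$.
\item If $\varphi\in W^{1,2}(\reg M)$ is bounded and vanishes outside some
$B_r$ with $r<1$, then $\int_M\ip{\nabla u,\nabla\varphi}=0$.
\item If $p\in\reg M$, $\overline{B_s(p)}\subset B_1$ and $m\in\RR$, then
\[
  (u(p)-m)^2\leq C(n)\,s^{-n}\int_{M\cap B_s(p)}(u-m)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in C^\infty_c(B_1)$ equal $1$ on $B_r$, and let $\eta_j$ be the
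cutoffs of Lemma~\ref{lem-cutoff} for the part of the singular set in
$\spt\zeta$. Caccioppoli's inequality gives
\[
  \int_M\zeta^2\eta_j^2|\nabla u|^2\leq4\sup u^2\int_M|\nabla(\zeta\eta_j)|^2 ,
\]
and Fatou's lemma proves (i). For (ii), test the equation with $\eta_j\varphi$.
The error term is at most
$\sup|\varphi|\,\|\nabla u\|_{L^2(M\cap B_r)}\|\nabla\eta_j\|_{L^2(M)}$, which
tends to zero.

For (iii) we follow Michael and Simon \cite{MS73}. Let $v=(u-m)^2$. By (ii),
$\int_M\ip{\nabla v,\nabla\varphi}\leq0$ for every smooth $\varphi\geq0$ with
compact support in $B_1$. Using the cutoffs once more,
$\int_M\dv_M(vX)=0$ for every smooth $X$ with compact support in $B_1$. Write
$d=|x-p|$. Let $\psi\geq0$ be smooth, nonincreasing, constant near $0$ and
zero on $[s,\infty)$, and take
\[
  X=\psi(d)(x-p),\qquad\varphi=\int_d^\infty t\psi(t)\,dt .
\]
The Euclidean gradient of $\varphi$ is $-X$, and
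$\dv_MX\geq n\psi(d)+d\,\psi'(d)$. Hence
\[
  \int_Mv\,\bigl(n\psi(d)+d\,\psi'(d)\bigr)\leq\int_Mv\dv_MX
  =\int_M\ip{\nabla v,\nabla\varphi}\leq0 .
\]
This is the weak form of the statement that $t^{-n}\int_{M\cap B_t(p)}v$ is
nondecreasing on $(0,s]$. Letting $t\to0$ gives (iii).
\end{proof}

\end{document}
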